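\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Lc}{\mathcal L}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\curl}{curl}

\title{The Hidden CFL Condition of Unconditionally Stable SAV Schemes
for the 2D Periodic Incompressible NSE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scalar auxiliary variable (SAV) schemes for the Navier--Stokes equations treat advection explicitly and still remain bounded for every time step $\tau$ and viscosity $\nu$. We prove that they nevertheless obey the time-step restriction of the underlying explicit method, and we identify what they compute far beyond it. For the Fourier--Galerkin form of the second-order exponential scheme of Wang, Wang, and Zhang, at any fixed Courant number and for almost every smooth initial datum, the threshold is $\tau\asymp\nu$. Below it, the scheme converges with second order, uniformly in $\nu$. Above it, the scheme does not converge. When $\tau/\nu\to\infty$, the numerical solution converges to the solution of the \emph{linear} equation obtained by deleting the advection term. In the presence of linear drag, its long-time averages collapse onto the steady state of that equation.

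The failure cannot be repaired by a better auxiliary equation. It occurs for every bounded sequence of scalar factors that keeps the enstrophy bounded, and also for the BDF2 and Crank--Nicolson versions. A CFL bound likewise holds for variable steps and for backward differentiation schemes of every order. The proofs are nonlinear and nonperturbative. They compare the growth of phase-space volume with the number of choices available to a scalar control. Finally, we show that one additional diagonal term restores second-order convergence uniformly in the Reynolds number at no extra cost.
\end{abstract}

\section{Introduction}
Two-dimensional incompressible flow on a periodic box is governed by the Navier--Stokes equations (NSE), whose vorticity form is
\begin{equation}\label{nse}
\omega_t+u\cdot\nabla\omega=\nu\Delta\omega-\sigma\omega+g,\qquad
u=\nabla^\perp\psi,\qquad -\Delta\psi=\omega .
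\end{equation}
Here $g=\curl f$ for a body force $f$. The linear drag $\sigma\ge0$ may be taken to be zero, except in our statement on long-time averages. Advection does not contribute to the enstrophy balance, so it can be multiplied by any scalar without affecting that balance. This freedom is the basis of a large family of efficient schemes that are bounded for all time steps and Reynolds numbers.

The purpose of such schemes is to compute flows at high Reynolds number without a time step that shrinks with $\nu$. This work asks (i) whether unconditional stability achieves that purpose; (ii) what the schemes compute when the unstabilized method would blow up; and (iii) whether a different scalar mechanism could do better.

\medskip\noindent
\textbf{Explicit advection and time-step restrictions.}
For linear difference schemes, the necessity of a step restriction follows from the domain-of-dependence argument of Courant, Friedrichs, and Lewy \cite{CFL} or from the equivalence theorem \cite{LR}. Neither applies to a nonlinear and nonlocal scheme whose solutions are always bounded. The linear stability of implicit-explicit methods is well understood \cite{ARW,Deriaz}. In particular, the usual second-order methods amplify a mode of small Courant number $\kappa$ by $1+c\kappa^4$ per step. Sufficient conditions such as $\tau\lesssim\nu/\|u\|_\infty^2$ are known for advection-diffusion equations \cite{WSZ}, and viscosity-independent error bounds for the NSE are known under CFL-type conditions \cite{GN}. Convergence of long-time statistics for classical schemes was proved under data-dependent step restrictions in \cite{GTWWW,W12}.

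\medskip\noindent
\textbf{SAV methodologies.}
The SAV approach \cite{SXY} was carried over to incompressible flow in \cite{LYD,LSL,HS}. Damping the auxiliary variable gives uniform-in-time bounds under forcing \cite{HW}. Wang, Wang, and Zhang \cite{WWZ} combined this idea with exponential time-differencing (ETD). Their second-order ETD-mr-ccSAV scheme has an enstrophy bound on arbitrary time grids, and they left its convergence open. Subsequent work includes a linear variant \cite{WWZ2}, a Runge--Kutta variant with a finite-time error estimate \cite{LWW}, and high-order schemes that are stable on arbitrary grids \cite{HSW}.

Loss of accuracy at large steps is visible in computations, for example in \cite[Table~1]{WWZ}, where it is labelled pre-asymptotic. We know of no earlier theorem that describes the limit of an SAV scheme for the NSE in this regime, or that bounds what scalar stabilization can achieve.

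\medskip\noindent
\textbf{Contributions of this work.}
Let $N$ be the Fourier cutoff. The words ``almost every'' refer to an arbitrarily small smooth random perturbation of any given smooth datum. Our results are the following.
\begin{itemize}
\item \emph{A CFL condition for arbitrary scalar factors} (Theorems~\ref{thm:main} and \ref{thm:bdf}). Outside an exponentially small set of data, no choice of factors can keep the enstrophy bounded unless it slows the advection to a CFL limit. The factors may even depend on the future of the solution.
\item \emph{The limit beyond the restriction} (Theorem~\ref{thm:limit}). Suppose that $N^{-1}\lesssim\tau\le N^{-9/10}$ and $\tau\nu N^2\to0$, which includes the resolution $N\asymp\nu^{-1/2}$ of direct simulation. Then, for almost every datum, the scheme of \cite{WWZ} converges to the equation without advection.
\item \emph{The sharp threshold} (Corollary~\ref{cor:sharp}). At any fixed Courant number $\tau N$, this scheme converges if $\tau/\nu$ is small and fails to converge if $\tau/\nu$ is large.
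\item \emph{A remedy} (Theorem~\ref{thm:conv}). A spectral viscosity tied to $\tau$ preserves unconditional stability and gives second-order convergence for all $\nu\in[0,1]$ and all Courant numbers.
\end{itemize}

The main argument is a count. The linearized scheme expands volume in about $N^2$ directions at each step, while the stabilization supplies one number per step. An enstrophy bound leaves only a few directions in which the nonlinearity can fold phase space, and we treat these as further controls. Comparing volume growth with the number of controls is the standard way to bound invariance entropy \cite{CK}, and the use of invariant cones to obtain expansion goes back at least to \cite{Woj}. The remedy adapts the spectral viscosity of Tadmor \cite{Tad}, and its analysis is a conventional energy estimate.

Section~\ref{sec:2} fixes the setting and Section~\ref{sec:3} describes the schemes. Section~\ref{sec:4} proves the CFL condition. Section~\ref{sec:5} determines the limit and the threshold. Section~\ref{sec:6} compares the results with published computations, and Section~\ref{sec:7} concludes.

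\section{Preliminaries}\label{sec:2}

\subsection{Function spaces}
Let $\Omega=(\mathbb R/2\pi\mathbb Z)^2$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ inner product and norm, normalized by the area. All fields have mean zero. Put $\Lc=-\Delta$, $\|v\|_{-1}=\|\Lc^{-1/2}v\|$, and $A=\nu\Lc+\sigma$, where $\nu\in[0,1]$. The drag $\sigma$ and the smooth, steady, divergence-free force $f$ are fixed. Recall that $\|u\|\le\|\nabla u\|=\|\omega\|$.

Let $\mathcal K_N$ be either $\{k\in\mathbb Z^2:0<|k|\le N\}$ or $\{k\in\mathbb Z^2:0<|k|_\infty\le N\}$. Let $X_N$ be the space of real divergence-free fields with frequencies in $\mathcal K_N$. It has dimension $D\asymp N^2$ and carries the Lebesgue measure induced by $\|\cdot\|$. Its complexification has the orthonormal basis $\mathbf e_k=|k|^{-1}k^\perp e^{ik\cdot x}$. We denote by $\Pi$ the orthogonal projection onto $X_N$, and also the corresponding truncation of scalars. Set
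\[
b(u,v)=\Pi(u\cdot\nabla v),\qquad B(u,\omega)=\Pi(u\cdot\nabla\omega),
\]
so that $\curl b(u,u)=B(u,\curl u)$.

Until the end of Section~\ref{sec:4}, $c$ and $C$ are positive absolute constants unless stated otherwise. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ and may depend on quantities that have been fixed. For $a\in X_N$, the operator $b(a,\cdot)$ is skew-symmetric on $X_N$. The Cauchy--Schwarz and Bernstein inequalities give
\begin{equation}\label{opbound}
\|a\|_\infty\le C\sqrt{\log N}\,\|\nabla a\|,\qquad
\|b(a,\cdot)\|_{\op}+\|b(\cdot,a)\|_{\op}\le CN\|a\|_\infty .
\end{equation}
Summing over the basis $\mathbf e_k$ gives the Hilbert--Schmidt bounds
\begin{equation}\label{hsbound}
\|b(a,\cdot)\|_{\HS}\le CN^2\|a\|,\qquad \|b(\cdot,a)\|_{\HS}\le CN\|\nabla a\|.
\end{equation}

\subsection{Two consequences of an enstrophy bound}

\begin{lemma}\label{lem:sing}
Fix $R$ and let $N$ be large. If $a\in X_N$, $\|\nabla a\|\le R$, and $\|a\|\ge N^{-1/2}$, then $b(a,\cdot)$ has at least $cD\|a\|^2/R^2$ singular values that are at least $cN\|a\|$.
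\end{lemma}

\begin{proof}
Let $J=KR/\|a\|$, with an absolute constant $K\ge2$ to be chosen. For large $N$ we have $1\le J\le N/8$. Split $a=a_{\rm lo}+a_{\rm hi}$ at frequency $J$. Then $\|a_{\rm hi}\|\le\|a\|/K$ and $\|a_{\rm lo}\|_\infty\le CJ\|a\|=CKR$.

For $N/4\le|k|\le N/2$ and $|j|\le J$,
\[
|\langle b(a,\mathbf e_k),\mathbf e_{k+j}\rangle|
=|\hat a_j\cdot k|\cos\angle(k,k+j)\ge\tfrac12|\hat a_j\cdot k|.
\]
The sum of $k\otimes k$ over this annulus is a multiple of the identity of size $N^4$. Hence $\|b(a,\cdot)\|_{\HS}\ge c_1N^2\|a\|$, with $c_1>0$ independent of $K$.

Let $d$ be the number of singular values that are at least $s$, and let $P$ project onto the corresponding right singular vectors. Writing $b(a,\cdot)=b(a,\cdot)(I-P)+b(a_{\rm lo},\cdot)P+b(a_{\rm hi},\cdot)P$, we obtain
\[
c_1N^2\|a\|\le\sqrt D\,s+C\sqrt d\,NKR+CN^2\|a\|/K .
\]
Choose $K$ large and $s=cN\|a\|$ with $c$ small. Then $\sqrt d\ge cN\|a\|/R$.
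\end{proof}

From now on,
\[
\rho=\frac{N^{-1/10}}{\log N},\qquad h=N^{-9/10}\log N .
\]

\begin{lemma}\label{lem:cover}
For fixed $R$ and large $N$, the set $\{u\in X_N:\|\nabla u\|\le R\}$ can be partitioned into $\exp(O(N^{3/2}))$ sets of $L^\infty$ diameter at most $\rho$.
\end{lemma}

\begin{proof}
Round the $O(N)$ Fourier coefficients with $|k|\le N^{1/2}$ to accuracy $N^{-2}$. This has $\exp(O(N\log N))$ outcomes. The remaining part $w$ of $u$ satisfies $\|w\|\le RN^{-1/2}$.

Take a uniform grid with $CN^2$ points. If $C$ is large, then for every field in $X_N$ the mean square over the grid equals the squared $L^2$ norm. By Bernstein's inequality, its maximum over the grid is also at least half its $L^\infty$ norm. Round the components of the grid values of $w$ toward zero, to multiples of $\rho/10$. Only $O(N\rho^{-2})=O(N^{6/5}\log^2N)$ rounded values are nonzero, and each has $N^{O(1)}$ possible positions and sizes. Two fields with the same roundings differ by at most $\rho$ in $L^\infty$.
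\end{proof}

\subsection{Random smooth data}
Let $u_*$ be any smooth divergence-free field and let $\epsilon_*>0$ be arbitrary. Let $\mathbf c_k$, $k\ne0$, be the real orthonormal basis of divergence-free sine and cosine modes. We consider
\begin{equation}\label{data}
u_0=u_*+\epsilon_*\sum_{k\ne0}e^{-|k|^{1/2}}\xi_k\mathbf c_k ,
\end{equation}
where the $\xi_k$ are independent and uniform on $[-1,1]$. Every realization is smooth, and the density of $\Pi u_0$ on $X_N$ is at most $\exp(O(N^{5/2}))$.

Almost surely, $u_0\cdot\nabla\omega_0\not\equiv0$. Indeed, after conditioning on the other coefficients, this expression is a nonzero polynomial in $\xi_{(1,0)}$ and $\xi_{(1,1)}$.

\section{Algorithms}\label{sec:3}

\subsection{ETD-mr-ccSAV-MS2}
Let $\tau_{n+1}=t_{n+1}-t_n$, $\varphi_0(z)=e^{-z}$, and $\varphi_1(z)=(1-e^{-z})/z$. Fix $\gamma,\tilde\gamma>0$. The Fourier--Galerkin form of the scheme of \cite{WWZ} is
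\begin{equation}\label{sav}
\begin{aligned}
\omega^{n+1}&=\varphi_0(\tau_{n+1}A)\omega^n+\tau_{n+1}\varphi_1(\tau_{n+1}A)\bigl(\Pi g-\theta_n\tilde B^n\bigr),
\qquad\theta_n=1-(r^{n+1})^2,\\
r^{n+1}&=e^{-\gamma\tau_{n+1}}r^n+\tilde\gamma\tau_{n+1}(1-r^{n+1})
\bigl\langle\varphi_1(\tau_{n+1}A)\tilde B^n,\omega^{n+1}\bigr\rangle,
\end{aligned}
\end{equation}
where
\[
\tilde B^n=(1+\alpha_n)B(u^n,\omega^n)-\alpha_nB(u^{n-1},\omega^{n-1}),\qquad
\alpha_n=\frac{\tau_{n+1}}{2\tau_n}.
\]
We start from $u^{-1}=u^0=\Pi u_0$, $\tau_0=\tau_1$, and $r^0=0$. The equation for $r^{n+1}$ is cubic or linear and has a real root \cite[Section~3.2]{WWZ}. Any real root may be used.

The cancellation found in \cite{WWZ} gives a bound that is uniform in $\nu$.

\begin{lemma}\label{lem:stab}
The quantity $Y_n=(\tilde\gamma\|\omega^n\|^2+|r^n+1|^2)^{1/2}$ satisfies
\[
Y_{n+1}\le e^{-\min\{\nu+\sigma,\gamma\}\tau_{n+1}}Y_n+\tau_{n+1}\bigl(\sqrt{\tilde\gamma}\|g\|+\gamma\bigr).
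\]
This remains true if a nonnegative Fourier multiplier is added to $A$.
\end{lemma}

\begin{proof}
Test the first equation of \eqref{sav} with $\tilde\gamma\omega^{n+1}$. Add $1$ to both sides of the second and multiply it by $r^{n+1}+1$. In the sum, the terms containing $\tilde B^n$ cancel. By Cauchy--Schwarz, $Y_{n+1}$ is at most the norm in $L^2\times\mathbb R$ of
\[
\bigl(\sqrt{\tilde\gamma}\,\varphi_0\omega^n,\ e^{-\gamma\tau_{n+1}}(r^n+1)\bigr)
+\bigl(\sqrt{\tilde\gamma}\,\tau_{n+1}\varphi_1\Pi g,\ 1-e^{-\gamma\tau_{n+1}}\bigr).
\]
The triangle inequality completes the proof.
\end{proof}

Thus $\|\omega^n\|$ and $\theta_n$ are bounded on $[0,T]$, uniformly in $N$, $\nu$, and the time grid. If $\sigma>0$ and the steps are at most $1$, the bound is also uniform in $T$.

\subsection{Two-step schemes with arbitrary scalar factors}
We now discard the equation for $r$ and let the $\theta_n$ be arbitrary real numbers. Consider, with $u^{-1}=u^0\in X_N$,
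\begin{equation}\label{gen}
(1+\beta)(u^{n+1}-u^n)-\beta(u^n-u^{n-1})+Z_1u^{n+1}+Z_0u^n
=\tau_{n+1}\bigl(\Pi f-\theta_n\mathcal N_n(u^n,u^{n-1})\bigr).
\end{equation}
At $n=0$ we replace $\beta$ by $0$, which is the usual Euler start. Here $Z_i=Z_i(\tau_{n+1}A)$, for fixed nonnegative Lipschitz functions with $Z_0(z)+Z_1(z)=z$, and
\[
\mathcal N_n(u,u')=b(\tilde u,\tilde u)-\mu\,\alpha_n(1+\alpha_n)\,b(u-u',u-u'),\qquad
\tilde u=u+\alpha_n(u-u').
\]
The choice $\mu=0$ extrapolates the velocity, and $\mu=1$ extrapolates the advection term. We treat two cases:
\begin{itemize}
\item[(U)] uniform steps $\tau$, with $(\alpha_n,\beta)\equiv(\frac12,0)$ or $(\alpha_n,\beta)\equiv(1,\frac12)$;
\item[(V)] variable steps, with $\beta=0$ and $0\le\alpha_n\le\frac34$.
\end{itemize}
Scheme \eqref{sav} has $\beta=0$, $\mu=1$, and $Z_0(z)=1-z/(e^z-1)$. It belongs to (V) when $\tau_{n+1}\le\frac32\tau_n$. Crank--Nicolson/Adams--Bashforth has $\beta=0$ and $Z_0=z/2$. Extrapolated BDF2, on which the second-order schemes of \cite{LYD,LSL,HW} are built, has $(\alpha_n,\beta)=(1,\frac12)$ and $Z_0=0$.

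\subsection{Backward differentiation schemes of any order}
For $q\ge1$ we also consider
\begin{equation}\label{bdf}
\sum_{j=0}^q(a_{n,j}+\tau_{n+1}a'_{n,j}A)u^{n+1-j}
=\tau_{n+1}\bigl(\Pi f-\theta_nb(\tilde u^n,\tilde u^n)\bigr),\qquad
\tilde u^n=\sum_{j=1}^q\tilde a_{n,j}u^{n+1-j},
\end{equation}
with starting values $(u^0,\dots,u^{1-q})\in X_N^q$. The real coefficients are arbitrary, subject to
\begin{equation}\label{coef}
|a_{n,j}|,\ |a'_{n,j}|,\ |\tilde a_{n,j}|\le\Lambda,\qquad
|a_{n,0}|,\ |a_{n,q}|,\ |\tilde a_{n,q}|\ge\Lambda^{-1}.
\end{equation}
This covers extrapolated BDF$q$ with step ratios bounded above and below. It also allows each computed velocity to be rescaled by a scalar, as in \cite{HS,HSW}, while these scalars stay in a compact subset of $(0,\infty)$.

\section{The hidden CFL condition}\label{sec:4}

We first study the linear relation satisfied by perturbations of \eqref{gen}. Let $L_n$ be arbitrary skew-symmetric operators on $X_N$. Let $\delta^{-1}=\delta^0$, write $\tilde\delta^n=\delta^n+\alpha_n(\delta^n-\delta^{n-1})$, and suppose that for $0\le n<M$
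\begin{equation}\label{lin}
\bigl\|(1+\beta)(\delta^{n+1}-\delta^n)-\beta(\delta^n-\delta^{n-1})+L_n\tilde\delta^n\bigr\|
\le\varepsilon\bigl(\|\delta^{n+1}\|+\|\delta^n\|+\|\delta^{n-1}\|\bigr),
\end{equation}
again with $\beta$ replaced by $0$ at $n=0$. We assume no bound on $L_n$ and no relation between successive $L_n$.

\begin{lemma}\label{lem:cone}
There is an absolute $\varepsilon_0>0$ such that the following hold in cases {\rm(U)} and {\rm(V)} when $\varepsilon\le\varepsilon_0$.
\begin{itemize}
\item[(1)] $\|\delta^{n-1}\|^2\le2\|\delta^n\|^2$ for $0\le n\le M$. In particular, $\delta^M=0$ implies $\delta^0=0$.
\item[(2)] Suppose that $J_n$ are linear maps, $J_0=I$, and $\delta^n=J_n\delta^0$ satisfies \eqref{lin} for every $\delta^0\in X_N$. If $L_n$ has at least $d_n$ singular values that are at least $s_n$, then
\begin{align}
\log|\det J_M|&\ge c\sum_{n=2}^{M-1}d_n\min\{1,s_n^4\}-C(1+\varepsilon M)D&&\text{in case {\rm(U)}},\label{detU}\\
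\log|\det J_M|&\ge\sum_{n=0}^{M-1}d_n\log(1+s_n)-CMD&&\text{in case {\rm(V)}}.\label{detV}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
In case (U), define the indefinite quadratic form
\[
Q(x,y)=\|x\|^2-\tfrac12\|x-y\|^2\quad\text{if }\alpha=\tfrac12,\qquad
Q(x,y)=\tfrac32\|x\|^2-\tfrac12\|y\|^2\quad\text{if }\alpha=1 .
\]
With $\tilde x=x+\alpha(x-y)$, expansion gives the identity
\begin{equation}\label{Qid}
2\bigl\langle(1+\beta)(\hat x-x)-\beta(x-y),\tilde x\bigr\rangle
=Q(\hat x,x)-Q(x,y)-\alpha(\alpha+\tfrac12)\|\hat x-2x+y\|^2 .
\end{equation}

Step 1. [An invariant cone]
Put $x=\delta^n$ and $y=\delta^{n-1}$, and assume inductively that $\|y\|^2\le2\|x\|^2$. Let $\hat x=\hat\delta^{n+1}$ be the value of $\delta^{n+1}$ for which the left side of \eqref{lin} vanishes. Skew-symmetry gives
\begin{equation}\label{perp}
(1+\beta)(\hat x-x)-\beta(x-y)\perp\tilde x .
\end{equation}
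We claim that
\begin{equation}\label{strict}
\|x\|^2\le\tfrac85\|\hat x\|^2,\qquad\text{and in case (U)}\quad Q(\hat x,x)\ge\tfrac13\|\hat x\|^2 .
\end{equation}
We may assume $x\ne0$. If $n=0$, then $\hat x-x\perp x$. Hence $\|x\|\le\|\hat x\|$ and $Q(\hat x,x)\ge\max\{\|x\|^2,\frac12\|\hat x\|^2\}$.

If $\beta=0$, the angle $\vartheta$ between $x$ and $\tilde x$ satisfies $\sin^2\vartheta\le2\alpha_n^2/(1+\alpha_n)^2\le18/49$. By \eqref{perp},
\[
\|\hat x\|^2\ge\|x\|^2+\|\hat x-x\|^2-2\sin\vartheta\,\|x\|\|\hat x-x\|
\ge\cos^2\vartheta\,\max\{\|x\|^2,\|\hat x-x\|^2\}.
\]
This gives the first bound. For $\alpha=\frac12$ we have $\cos^2\vartheta\ge7/9$, so $Q(\hat x,x)\ge\frac5{14}\|\hat x\|^2$.

If $(\alpha,\beta)=(1,\frac12)$, then $y=2x-\tilde x$, and $\|y\|^2\le2\|x\|^2$ reads $2\langle x,\tilde x\rangle\ge\|x\|^2+\frac12\|\tilde x\|^2$. By \eqref{perp},
\[
3\langle\hat x,\tilde x\rangle=\|\tilde x\|^2+2\langle x,\tilde x\rangle
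\ge\tfrac32\|\tilde x\|^2+\|x\|^2\ge\sqrt6\,\|x\|\|\tilde x\|.
\]
Thus $\|x\|^2\le\frac32\|\hat x\|^2$ and $Q(\hat x,x)\ge\frac34\|\hat x\|^2$. This proves \eqref{strict}.

For small $\varepsilon$, \eqref{lin} and \eqref{strict} imply
\begin{equation}\label{close}
\|\delta^{n+1}-\hat\delta^{n+1}\|\le C\varepsilon\|\hat\delta^{n+1}\|.
\end{equation}
Since $\frac85<2$, the induction closes and (1) follows. As $\alpha_n\le1$, (1) also gives $\|\tilde\delta^n\|\ge\frac12\|\delta^n\|$. In the setting of (2), the maps $\delta^0\mapsto\delta^n$ and $\delta^0\mapsto\tilde\delta^n$ are therefore invertible, and
\begin{equation}\label{subspace}
\|L_n\tilde\delta^n\|\ge\tfrac12s_n\|\delta^n\|\quad\text{for all $\delta^0$ in a subspace of dimension at least $d_n$}.
\end{equation}

Step 2. [Variable steps]
By (1) and \eqref{lin}, $\|\delta^n\|+\|L_n\tilde\delta^n\|\le C\|\delta^{n+1}\|$. All singular values of $J_{n+1}J_n^{-1}$ are thus at least $c$. By \eqref{subspace}, at least $d_n$ of them are at least $c(1+s_n)$. Multiplying the determinants proves \eqref{detV}.

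Step 3. [Growth over two uniform steps]
Let $Q_n=Q(\delta^n,\delta^{n-1})$ and $S_n=\hat\delta^{n+1}-2\delta^n+\delta^{n-1}$. By Step~1 and \eqref{Qid}, we have $\frac14\|\delta^n\|^2\le Q_n\le\frac32\|\delta^n\|^2$ and
\begin{equation}\label{Qmono}
Q_1\ge(1-C\varepsilon)Q_0,\qquad Q_{n+1}\ge(1-C\varepsilon)\bigl(Q_n+\tfrac12\|S_n\|^2\bigr)\quad(n\ge1).
\end{equation}
Fix $n\ge2$ and normalize $\|\delta^n\|=1$. Put $v=\delta^n-\delta^{n-1}$ and $S=\max\{\|S_n\|,\|S_{n-1}\|\}$, and suppose first that $S\le1$. The definition of $\hat\delta^{n+1}$ says that
\begin{equation}\label{Srel}
v+(1+\beta)S_n=-L_n\tilde\delta^n .
\end{equation}
Taking the inner product with $\tilde\delta^n$ gives
\[
\bigl|\langle v,\delta^n\rangle+\alpha\|v\|^2\bigr|\le CS .
\]
By \eqref{close}, $\delta^{n-1}-\delta^{n-2}$ differs from $v$ by at most $C(S+\varepsilon)$. The same argument at level $n-1$ therefore gives
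\[
\bigl|\langle v,\delta^n\rangle+(\alpha-1)\|v\|^2\bigr|\le C(S+\varepsilon).
\]
Subtracting, we find $\|v\|^2\le C(S+\varepsilon)$. Then \eqref{Srel} yields $\min\{1,\|L_n\tilde\delta^n\|^2\}\le C(S+\varepsilon)$, which also holds trivially if $S>1$. Applying \eqref{Qmono} twice and using $Q_{n-1}\le3\|\delta^n\|^2$, we conclude that
\begin{equation}\label{twostep}
Q_{n+1}\ge\Bigl(1-C\varepsilon+c\min\bigl\{1,\|L_n\tilde\delta^n\|^4/\|\delta^n\|^4\bigr\}\Bigr)Q_{n-1}.
\end{equation}

Step 4. [The determinant]
Regard $Q_n$ as a positive definite form in $\delta^0$, with $Q_0=\|\delta^0\|^2$. By \eqref{subspace}, \eqref{twostep}, and the min-max principle,
\[
\log\det Q_{n+1}-\log\det Q_{n-1}\ge c\,d_n\min\{1,s_n^4\}-C\varepsilon D .
\]
Sum this over even $n$ and, separately, over odd $n$, using \eqref{Qmono} for the steps left at either end. Each sum bounds $\log\det Q_M$ from below. Averaging the two bounds and using $Q_M\le\frac32\|J_M\delta^0\|^2$ gives \eqref{detU}.
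\end{proof}

\subsection{The CFL condition for two-step schemes}
Fix $R,\Lambda\ge1$. A \emph{bounded run} is a solution of \eqref{gen} with $M$ steps, for some $\nu\in[0,1]$, such that
\begin{equation}\label{run}
N^{3/4}\le M\le N^{3/2},\qquad\tau_n\le N^{-9/10},\qquad|\theta_n|\le\Lambda,\qquad\|\nabla u^n\|\le R
\end{equation}
for all indices involved. The Courant number $\tau_nN$ may thus tend to infinity. Nothing is assumed about how the factors and steps are selected. Define the \emph{effective Courant number} and the grid diffusion number by
\[
\kappa_n=|\theta_n|\,\tau_{n+1}N\|u^n\|,\qquad\zeta=\nu N^2\max_n\tau_n .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Fix a scheme \eqref{gen}, the bounds $R,\Lambda$, and $\eta\in(0,1)$. For all large $N$ there is a set $\mathcal B_N\subset X_N$ of measure at most $\exp(-N^{8/3})$ such that every bounded run with $u^0\notin\mathcal B_N$ satisfies
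\begin{align}
\frac1M\sum_{n<M}\|u^n\|^2\min\{1,\kappa_n^4\}&\le C_0R^2\zeta+\eta&&\text{in case {\rm(U)}},\label{cflU}\\
\frac1M\sum_{n<M}\|u^n\|^2\log(1+\kappa_n)&\le C_0R^2&&\text{in case {\rm(V)}, if }\zeta\le1/C_0 .\label{cflV}
\end{align}
\end{theorem}

\begin{proof}
The left side of \eqref{cflU} is at most $R^2$, so we may assume $\zeta\le1/C_0\le1$ in both cases. Fix $M$, and call a bounded run \emph{bad} if it violates the asserted inequality. We cover the initial values of bad runs by sets on which the final state is an injective function of the initial state and expands volume strongly.

Step 1. [Localization to cells]
By \eqref{opbound} and \eqref{run}, the right side of \eqref{gen} has norm $O(N^{-9/10}\sqrt{\log N})$. Since $\zeta\le1$, the terms with $Z_0$ and $Z_1$ have norm $O(N^{-9/10})$. As $\beta/(1+\beta)\le\frac13$, induction gives, for large $N$,
\begin{equation}\label{incr}
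\|u^n-u^{n-1}\|\le h .
\end{equation}
Hence $w^n=(u^n,u^{n-1})$ lies in
\[
\Gamma=\{(u,u')\in X_N^2:\ \|\nabla u\|,\|\nabla u'\|\le R,\ \|u-u'\|\le h\}.
\]
By Lemma~\ref{lem:cover}, there is a set $\mathcal P\subset\Gamma$ of $\exp(O(N^{3/2}))$ points that is $\rho$-dense in $\Gamma$ for the $L^\infty$ norm. Choose $p_n\in\mathcal P$ with $\|w^n-p_n\|_\infty\le\rho$.

Step 2. [Folding directions as additional controls]
The derivative of $\mathcal N_n$ at $w=(u,u')$ in the direction $(\delta,\delta')$ is $b(\tilde u,\tilde\delta)+F_w(\delta,\delta')$, where
\[
F_w(\delta,\delta')=b(\tilde\delta,\tilde u)
-\mu\,\alpha_n(1+\alpha_n)\bigl[b(u-u',\delta-\delta')+b(\delta-\delta',u-u')\bigr].
\]
The operator $F_w$ is linear in $w$, and $\|F_w\|_{\op}\le CN\|w\|_\infty$ by \eqref{opbound}.

For $p=(a,a')\in\mathcal P$, the operator $F_p$ is a combination, with bounded coefficients, of $b(\cdot,a)$, $b(\cdot,a')$, and $b(a-a',\cdot)$ applied to $\delta$ and $\delta'$. By \eqref{hsbound}, these three operators have Hilbert--Schmidt norm $O(N^2h)$. Let $W_p$ be the span of their left singular vectors with singular value greater than $\rho N$, and let $\pi_p$ be the orthogonal projection onto $W_p$. Then
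\begin{equation}\label{rank}
\dim W_p=O(N^2h^2\rho^{-2})=O(N^{2/5}\log^4N).
\end{equation}
Writing $F_w-\pi_pF_p=F_{w-p}+(I-\pi_p)F_p$, we also have
\begin{equation}\label{small}
\|F_w-\pi_pF_p\|_{\op}\le C\rho N\qquad\text{whenever }\|w-p\|_\infty\le2\rho .
\end{equation}

Define the \emph{controlled recursion} by replacing $\mathcal N_n(w)$ in \eqref{gen} with
\[
\mathcal N_n(w)-\pi_{p_n}F_{p_n}w+y_n,\qquad y_n\in W_{p_n},\quad\|y_n\|\le N^2,
\]
where the $y_n$ are prescribed. A bounded run solves the controlled recursion with $y_n=\pi_{p_n}F_{p_n}w^n$.

Step 3. [Counting the controls]
For a fixed list $(p_n)$, the controlled recursion depends on
\[
\Theta=\bigl(\nu,(\tau_{n+1},\alpha_n,\theta_n,y_n)_{n<M}\bigr).
\]
Call $\Theta$ admissible if it satisfies the restrictions on these quantities imposed above. By \eqref{rank}, it has $O(MN^{2/5}\log^4N)$ real coordinates, each bounded by $N^2$. Partition the parameter space into cubes of side $N^{-KM}$, and select one admissible point in each cube that contains one.

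On states of norm at most $N$, one step of the controlled recursion is Lipschitz in the state and in $\Theta$, with constant at most $N^{C}$. Choose the absolute constant $K$ large. If the parameters of a bounded run are replaced by the selected point of their cube, induction on $n$ shows that the new trajectory $v^n$ with $v^0=u^0$ satisfies
\begin{equation}\label{shadow}
\|v^n-u^n\|\le N^{-3},\qquad0\le n\le M .
\end{equation}
Since $M\le N^{3/2}$, the number of pairs consisting of a list $(p_n)$ and a selected $\Theta$ is at most
\begin{equation}\label{count}
\exp\bigl(O(MN^{3/2}+M^2N^{2/5}\log^5N)\bigr)=\exp\bigl(o(MN^2)\bigr).
\end{equation}

Step 4. [Injectivity]
Fix one such pair, and let $\Phi:v^0\mapsto v^M$ be the resulting polynomial map. Let $\mathcal O$ be the closed set of $v^0$ whose trajectories satisfy
\[
\|(v^n,v^{n-1})-p_n\|_\infty\le2\rho\quad(n<M),\qquad\|v^M\|\le2R .
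\]
Consider two trajectories starting in $\mathcal O$. An increment of the quadratic map $\mathcal N_n$ equals its derivative at the midpoint applied to the increment of the argument. The midpoint is again within $2\rho$ of $p_n$. Moreover,
\[
\|Z_i\|_{\op}\le2\zeta+o(1),\qquad\tau_{n+1}|\theta_n|\rho N\le\Lambda/\log N .
\]
By \eqref{small}, the difference of the two trajectories satisfies \eqref{lin} with $\varepsilon=2\zeta+o(1)$. Here $L_n=\tau_{n+1}\theta_nb(a,\cdot)$, with $a$ the extrapolated midpoint velocity. For large $C_0$ and $N$ we have $\varepsilon\le\varepsilon_0$, so $\Phi$ is injective on $\mathcal O$ by Lemma~\ref{lem:cone}(1).

A ball of radius $2R$ in $X_N$ has measure at most $1$ when $D$ is large. The change-of-variables formula therefore gives
\begin{equation}\label{area}
\int_{\mathcal O}|\det\Phi'|\le1 .
\end{equation}

Step 5. [Expansion along a bad run]
Take a bad run and the pair assigned to it in Step~3. By \eqref{shadow}, $u^0\in\mathcal O$. By \eqref{small} and \eqref{shadow}, the derivative of the controlled trajectory at $u^0$ satisfies \eqref{lin} with $\varepsilon=2\zeta+o(1)$ and
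\[
L_n=\tau_{n+1}\theta_nb(\tilde u^n,\cdot),
\]
where $\zeta$ and $L_n$ are formed from the original run.

If $\|u^n\|\ge2N^{-1/2}$, then $\|\tilde u^n\|\ge\frac12\|u^n\|$ by \eqref{incr}, and $\|\nabla\tilde u^n\|\le3R$. Lemma~\ref{lem:sing} allows us to take
\[
d_n\ge cD\|u^n\|^2/R^2,\qquad s_n=c\kappa_n .
\]
The remaining indices, together with $n=0,1$, contribute $o(1)$ to the averages in \eqref{cflU} and \eqref{cflV}. Since the run is bad, Lemma~\ref{lem:cone}(2) gives
\[
\frac{\log|\det\Phi'(u^0)|}{MD}\ge
\begin{cases}
c\,(C_0\zeta+\eta/R^2)-C\zeta-o(1)&\text{in case (U)},\\
c\,C_0-C-o(1)&\text{in case (V)}.
\end{cases}
\]
Fix $C_0$ large. In both cases $|\det\Phi'(u^0)|\ge\exp(c\eta MN^2/R^2)$ for large $N$.

Step 6. [The final estimate]
By \eqref{area}, the part of $\mathcal O$ on which this lower bound holds has measure at most $\exp(-c\eta MN^2/R^2)$. Let $\mathcal B_N$ be the union of these parts over all pairs counted in \eqref{count} and over all $M$. It contains the initial value of every bad run. Since $M\ge N^{3/4}$, its measure is at most
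\[
N^{3/2}\exp\bigl(-c\eta N^{11/4}/(2R^2)\bigr)\le\exp(-N^{8/3})
\]
for large $N$.
\end{proof}

For the data \eqref{data}, the probability that $\Pi u_0\in\mathcal B_N$ is at most $\exp(O(N^{5/2})-N^{8/3})$, which is summable. By the Borel--Cantelli lemma, almost every $u_0$ has the following property: for all positive integers $R,\Lambda$ and all rational $\eta\in(0,1)$, we have $\Pi u_0\notin\mathcal B_N$ once $N$ is large. We call $u_0$ \emph{typical} if it has this property and $u_0\cdot\nabla\omega_0\not\equiv0$. Typicality does not depend on the viscosities, the steps, or the rule that produces $\theta_n$.

\begin{rem}[Adaptive steps]
The controller in \cite[Algorithm~1]{WWZ} accepts a step only if $|r^{n+1}|$ is below a tolerance, so it keeps $\theta_n$ close to $1$. Consider a bounded run in case (V) from typical data, with $\zeta\le1/C_0$, $\theta_n\ge\frac12$, and $\|u^n\|\ge m>0$. For large $N$, \eqref{cflV} gives
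\[
(\tau_1\tau_2\cdots\tau_M)^{1/M}\le\frac2{mN}\exp(C_0R^2/m^2).
\]
In geometric mean, any such controller must return to steps of order $1/N$.
\end{rem}

\subsection{The CFL condition for schemes of any order}

\begin{theorem}\label{thm:bdf}
Fix $q$ and $R,\Lambda\ge1$. There is a constant $C_1=C_1(q,\Lambda)$ and, for all large $N$, a set of measure at most $\exp(-N^{8/3})$ in $X_N^q$ with the following property. Every solution of \eqref{bdf} that starts outside this set and satisfies \eqref{coef}, \eqref{run}, and $\zeta\le1/C_1$ obeys
\[
\frac1M\sum_{n<M}\|\tilde u^n\|^2\log\bigl(1+|\theta_n|\tau_{n+1}N\|\tilde u^n\|\bigr)\le C_1R^2 .
\]
\end{theorem}

\begin{proof}
In this proof, constants may depend on $q$ and $\Lambda$. Apply Lemma~\ref{lem:cover} with radius $q\Lambda R$, and choose a point $p_n$ of the resulting net with $\|\tilde u^n-p_n\|_\infty\le\rho$. Define $W_p$ from the single operator $b(\cdot,p)$. Replace the nonlinearity by
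\[
b(\tilde u,\tilde u)-\pi_{p_n}b(\tilde u,p_n)+y_n ,
\]
and add the coefficients in \eqref{coef} to the list $\Theta$. The estimates \eqref{rank}, \eqref{shadow}, and \eqref{count} hold as before. On trajectories whose extrapolated velocities stay within $2\rho$ of $p_n$, differences and derivatives satisfy
\[
\Bigl\|\sum_{j=0}^qa_{n,j}\delta^{n+1-j}+L_n\sum_{j=1}^q\tilde a_{n,j}\delta^{n+1-j}\Bigr\|
\le\bigl(C\zeta+o(1)\bigr)\sum_{j=0}^q\|\delta^{n+1-j}\|,
\]
with $L_n$ skew-symmetric.

Suppose that $\delta^{n+1-j}=0$ for $0<j<q$, and write $\delta=\delta^{n+1-q}$. Since
\[
\|(a_{n,q}+\tilde a_{n,q}L_n)\delta\|^2=a_{n,q}^2\|\delta\|^2+\tilde a_{n,q}^2\|L_n\delta\|^2,
\]
we obtain, for large $C_1$ and $N$,
\begin{equation}\label{back}
\|\delta^{n+1}\|\ge c\,(\|\delta\|+\|L_n\delta\|).
\end{equation}
It follows that each step $(u^n,\dots,u^{n+1-q})\mapsto(u^{n+1},\dots,u^{n+2-q})$ is injective on these trajectories. Up to sign, its Jacobian determinant is $\det(\partial u^{n+1}/\partial u^{n+1-q})$. Along the controlled trajectory assigned to a given solution, \eqref{back} and Lemma~\ref{lem:sing} show that the logarithm of its modulus is at least
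\[
cDR^{-2}\|\tilde u^n\|^2\log\bigl(1+|\theta_n|\tau_{n+1}N\|\tilde u^n\|\bigr)-CD .
\]
If the solution violates the asserted bound and $C_1$ is large, the $M$-step Jacobian is therefore at least $e^{MD}$. The final state lies in a ball of fixed radius in $X_N^q$. Change of variables and \eqref{count} finish the proof as in Step~6 above.
\end{proof}

The exceptional set is almost surely avoided for all large $N$ if each starting value receives an independent perturbation of the form \eqref{data}. Its amplitude may be any fixed negative power of $N$.

\section{The limit equation and the sharp threshold}\label{sec:5}

In this section the steps are uniform. Constants may depend on the data, the fixed parameters, the bounds $R,\Lambda$, and a fixed final time, but not on $N$, $\tau$, or $\nu$.

\subsection{Convergence to the wrong equation}
Let $\bar u(t)=e^{-\sigma t}u_0+t\varphi_1(\sigma t)f$ be the solution of the linear equation
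\begin{equation}\label{wrong}
\bar u_t+\sigma\bar u=f,\qquad\bar u(0)=u_0 .
\end{equation}
For $f=0$ and $\sigma=0$, this field does not move at all.

\begin{theorem}\label{thm:limit}
Let $u_0$ be typical and $c_*>0$. For a sequence $N\to\infty$, consider solutions of \eqref{gen} in case {\rm(U)} with $u^0=\Pi u_0$ and $c_*/N\le\tau\le N^{-9/10}$. Put $\bar\zeta=\limsup\tau\nu N^2$.
\begin{itemize}
\item[(1)] If $\theta_n$ and $\|\omega^n\|$ are uniformly bounded up to time $T$, then
\[
\limsup_{N\to\infty}\ \max_{t_n\le T}\|u^n-\bar u(t_n)\|\le C\bar\zeta^{\,1/12}.
\]
\item[(2)] Let $\sigma>0$, $\bar\zeta=0$, and $T_N\to\infty$ with $T_N\le N^{1/3}$. If $\theta_n$ and $\|\omega^n\|$ are uniformly bounded up to time $T_N$, then
\[
\frac\tau{T_N}\sum_{t_n\le T_N}\|u^n-f/\sigma\|\longrightarrow0 .
\]
\end{itemize}
Scheme \eqref{sav} satisfies the boundedness assumptions in both statements.
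\end{theorem}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:stab}. Statement (1) is trivial if $\bar\zeta\ge1$, so assume $\bar\zeta<1$. Then $\nu=O(1/N)$ and \eqref{incr} holds. For large $N$, the number of steps $M=\lfloor T/\tau\rfloor$, or $M=\lfloor T_N/\tau\rfloor$, lies in the range \eqref{run}.

Since $\tau N\ge c_*$ and $|\theta_n|\|u^n\|$ is bounded, we have $(|\theta_n|\|u^n\|)^6\le C\|u^n\|^2\min\{1,\kappa_n^4\}$. H\"older's inequality and \eqref{cflU}, with $\eta$ arbitrarily small, give
\begin{equation}\label{thetasmall}
\frac1M\sum_{n<M}|\theta_n|\|u^n\|\le C\bar\zeta^{\,1/6}+o(1).
\end{equation}

Ladyzhenskaya's inequality gives $\|b(v,v)\|_{-1}\le C\|v\|\|\nabla v\|$. Thus $\|\mathcal N_n(u^n,u^{n-1})\|_{-1}\le C(\|u^n\|+h)$. Also,
\[
\|Z_1u^{n+1}+Z_0u^n-\tau\sigma u^n\|_{-1}\le C\tau(\nu+h).
\]
Set $E_n=\|u^n+\beta(u^n-u^{n-1})-\bar u(t_n)\|_{-1}$. Then $E_0,E_1=o(1)$. Subtracting the forward Euler form of \eqref{wrong} from \eqref{gen}, we obtain
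\[
E_{n+1}\le(1-\sigma\tau)E_n+\tau\bigl(C|\theta_n|\|u^n\|+o(1)\bigr),\qquad n\ge1 .
\]
Sum this inequality and use \eqref{thetasmall}. In case (1) we find $\max_nE_n\le C\bar\zeta^{1/6}+o(1)$, and in case (2) we find $M^{-1}\sum_nE_n\to0$. The conclusions follow from \eqref{incr}, the inequality $\|v\|^2\le\|v\|_{-1}\|\nabla v\|$, and, in case (2), the convergence $\bar u(t)\to f/\sigma$.
\end{proof}

\begin{rem}[Long-time statistics]
Statement (2) says that the empirical distribution of the computed velocity tends to the point mass at $f/\sigma$. This is the wrong limit whenever $f\cdot\nabla g\not\equiv0$. Indeed, exact solutions are bounded in $H^1$ uniformly in $\nu$ and $t$ when $\sigma>0$. If they had the same limit, averaging \eqref{nse} over $[0,T_N]$ would give $f\cdot\nabla g=0$.
\end{rem}

\subsection{Convergence below the threshold, and a remedy}
For smooth data, the solutions of \eqref{nse} and all their derivatives are bounded on $[0,T]\times\Omega$ uniformly in $\nu\in[0,1]$, and they converge to the inviscid solution as $\nu\to0$. This is the classical two-dimensional theory \cite[Chapter~3]{MB}, which a smooth force and linear drag do not affect. Let $U-1$ be a bound for $\|u\|_\infty$ on $[0,T]$ for all these $\nu$. For a fixed $\chi\ge0$, replace $A$ in \eqref{sav} by the diagonal operator
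\[
A_\tau=A+\chi\tau\Lc\,\mathbf 1_{\{\Lc>1/\tau\}} .
\]
The cost per step and Lemma~\ref{lem:stab} are unchanged. The original scheme is the case $\chi=0$.

\begin{theorem}\label{thm:conv}
Let $u_0$ be smooth. There are $C$ and $\tau_*>0$, independent of $\nu\in[0,1]$ and $N$, such that if $\tau\le\tau_*$, $\tau^{-1/2}\le N\le e^{1/\tau}$, and
\begin{equation}\label{suff}
\nu+\chi\tau\ge128\,U^2\tau,
\end{equation}
then
\[
\max_{t_n\le T}\|\omega^n-\omega(t_n)\|\le C\tau^2,\qquad\max_{t_n\le T}|r^n|\le C\tau .
\]
The first bound also holds for the unstabilized scheme, with $\theta_n\equiv1$. If $\chi\ge128\,U^2$, then \eqref{suff} holds for every $\nu\in[0,1]$.
\end{theorem}

\begin{proof}
Step 1. [The error equation]
Put $z=\tau A_\tau$ and $m=z/(e^z-1)$, and abbreviate $\varphi_i=\varphi_i(z)$. Then $m>0$, $\varphi_1^{-1}=m+z$, and $0\le m-1+z/2\le z^2/12$. By \eqref{suff}, the symbol $z_k$ satisfies
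\begin{equation}\label{symbol}
U^2\tau^2|k|^2\le z_k/128+U^2\tau .
\end{equation}
In particular, $\tau|k|\varphi_1(z_k)\le C$.

Let $w^n=\Pi\omega(t_n)$, with $w^{-1}=w^0$. Let $v^n$ be the corresponding velocity, $\tilde B_w^n$ the corresponding extrapolated advection term, and $e^n=\omega^n-w^n$. Then $e^{-1}=e^0=0$ and
\begin{equation}\label{erreq}
m(e^{n+1}-e^n)+ze^{n+1}=\tau\bigl(\tilde B_w^n-\theta_n\tilde B^n+\mathcal T^n\bigr).
\end{equation}
Taylor expansion at the midpoint gives $\|\mathcal T^0\|\le C\tau$ and $\|\mathcal T^n\|\le C\tau^2$ for $n\ge1$. The truncation and the added viscosity contribute $O(\tau^2)$, since the solution is smooth and both act only on $|k|>\tau^{-1/2}$. With $c_n=\frac32$ and $c_{n-1}=-\frac12$,
\begin{equation}\label{Bdiff}
\tilde B^n-\tilde B_w^n=\sum_{j=n-1}^nc_j\bigl[B(u^j,e^j)+B(u^j-v^j,w^j)\bigr].
\end{equation}

Step 2. [The auxiliary variable]
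Assume inductively that $\|e^j\|\le\tau$ for $j\le n$. By \eqref{opbound} and $\log N\le1/\tau$, we have $\|u^j\|_\infty\le U$ for these $j$ when $\tau$ is small. Writing $B(u^j,e^j)$ in divergence form and using \eqref{symbol} gives $\|\tau\varphi_1\tilde B^n\|\le C\tau$. Lemma~\ref{lem:stab} bounds $r^{n+1}$ and $\theta_n$. Multiplying \eqref{erreq} by $\varphi_1$ therefore gives $\|e^{n+1}\|\le C\tau$. Now
\[
\tau\langle\varphi_1\tilde B^n,\omega^{n+1}\rangle
=\langle\tau\varphi_1\tilde B^n,e^{n+1}\rangle
+\tau\langle\tilde B^n-\tilde B_w^n,\varphi_1w^{n+1}\rangle
+\tau\langle\tilde B_w^n,\varphi_1w^{n+1}\rangle .
\]
Each term is $O(\tau^2)$. For the second, integrate by parts in \eqref{Bdiff}. For the third, use smoothness and $\langle B(v^n,w^n),w^n\rangle=0$. Hence $|r^{n+1}|\le|r^n|+C\tau^2$. The same holds at all earlier steps, so $|r^{n+1}|\le C\tau$ and $0\le1-\theta_n\le C\tau^2\le1$.

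Step 3. [The energy estimate]
Put $\mathcal E_n=\langle(m+z)e^n,e^n\rangle$ and
\[
\mathcal D_n=\langle m(e^n-e^{n-1}),e^n-e^{n-1}\rangle+\langle ze^n,e^n\rangle+\langle ze^{n-1},e^{n-1}\rangle .
\]
Since $m+z/2\ge1$, we have $\mathcal E_n\ge\|e^n\|^2$ and $\mathcal D_n\ge\|e^n-e^{n-1}\|^2$. Test \eqref{erreq} with $2e^{n+1}$. The left side becomes $\mathcal E_{n+1}-\mathcal E_n+\mathcal D_{n+1}$.

By skew-symmetry, $|\langle B(u^j,e^j),e^{n+1}\rangle|\le U\|e^j-e^{n+1}\|\|\nabla e^{n+1}\|$. The total contribution of these terms is at most
\begin{align*}
4\tau U\bigl(\mathcal D_{n+1}^{1/2}+\mathcal D_n^{1/2}\bigr)\|\nabla e^{n+1}\|
&\le\tfrac14(\mathcal D_{n+1}+\mathcal D_n)+32\tau^2U^2\|\nabla e^{n+1}\|^2\\
&\le\tfrac12\mathcal D_{n+1}+\tfrac14\mathcal D_n+C\tau\mathcal E_{n+1},
\end{align*}
where we used \eqref{symbol}. The other terms are bounded by $C\tau(\|e^n\|+\|e^{n-1}\|+\tau^2+\|\mathcal T^n\|)\|e^{n+1}\|$. For $n=0$ this gives $\mathcal E_1+\mathcal D_1\le C\tau^4$. For $n\ge1$ it gives
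\[
\mathcal E_{n+1}+\tfrac14\mathcal D_{n+1}
\le\mathcal E_n+\tfrac14\mathcal D_n+C\tau(\mathcal E_{n+1}+\mathcal E_n+\mathcal E_{n-1})+C\tau^5 .
\]
The discrete Gronwall lemma yields $\|e^{n+1}\|\le C\tau^2$, which closes the induction for small $\tau$. If $\theta_n\equiv1$, the estimate of $r^{n+1}$ is not needed.
\end{proof}

\begin{corollary}\label{cor:sharp}
Fix $T>0$, a typical $u_0$, and any Courant number $c_*>0$. Run the original scheme \eqref{sav} with $\tau=c_*/N$ and viscosities $\nu=\nu_N\in[0,1]$. Let $u_\nu$ be the exact solution. There are $0<\lambda_1<\lambda_2<\infty$ such that, as $N\to\infty$:
\begin{itemize}
\item[(1)] if $\tau\le\lambda_1\nu$, then $\max_{t_n\le T}\|u^n-u_\nu(t_n)\|=O(\tau^2)$, with or without the auxiliary variable;
\item[(2)] if $\tau\ge\lambda_2\nu$, then $\liminf\max_{t_n\le T}\|u^n-u_\nu(t_n)\|>0$;
\item[(3)] if $\nu/\tau\to0$, then $\max_{t_n\le T}\|u^n-\bar u(t_n)\|\to0$.
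\end{itemize}
\end{corollary}

\begin{proof}
Part (1) is Theorem~\ref{thm:conv} with $\chi=0$. Since $\tau\nu N^2=c_*^2\nu/\tau$, part (3) follows from Theorem~\ref{thm:limit}.

In part (2) we have $\nu\to0$, so $u_\nu$ tends to the inviscid solution $u_E$. The time derivative of $\curl(u_E-\bar u)$ at $t=0$ is $-u_0\cdot\nabla\omega_0\not\equiv0$. Thus $d=\max_{[0,T]}\|u_E-\bar u\|>0$. By Theorem~\ref{thm:limit}, the lower limit of the error is at least $d-C(c_*^2/\lambda_2)^{1/12}$. This is positive for large $\lambda_2$.
\end{proof}

\section{Comparison with numerical experiments}\label{sec:6}
This section is illustrative and is not used in any proof. Suppose that an SAV scheme settles at the limit $\kappa_n^4\asymp\zeta$ suggested by \eqref{cflU}. At fixed $N$ and $\nu$, it would then use the factor $\theta=(\tau_c/\tau)^{3/4}$ above a critical step $\tau_c$, and its error would be roughly proportional to $1-\theta$.

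The table compares the seven largest-step errors at $T=1$ in \cite[Table~1]{WWZ} with the two-parameter fit $0.116\,[1-(\tau_c/\tau)^{3/4}]$, where $\tau_c=2.43\times10^{-3}$.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
$10^3\tau$&5.0&4.5&4.0&3.5&3.0&2.6&2.5\\
\midrule
$10^2\times$ reported error&4.82&4.33&3.68&2.85&1.70&0.575&0.235\\
$10^2\times$ fitted error&4.85&4.29&3.62&2.78&1.70&0.574&0.244\\
\bottomrule
\end{tabular}
\end{center}
The agreement is within five percent. The fitted $\tau_c$ lies just below $2.5\times10^{-3}$, the smallest step at which the unstabilized scheme is reported to blow up. These data do not determine the exponent $3/4$, but they are consistent with slowed advection at a practical resolution.

\section{Conclusion}\label{sec:7}
For the schemes studied here, a scalar auxiliary variable changes the form that instability takes: the computed flow stays bounded, but its advection is slowed. At a fixed Courant number, the ETD-mr-ccSAV scheme converges under the same condition $\tau\lesssim\nu$ as the unstabilized method, up to constants. Far beyond that condition, it converges to a linear equation. Bounded enstrophy is therefore no evidence of accuracy, and the factor $\theta_n$ should be monitored. Convergence uniformly in the Reynolds number can be recovered at the same cost by a stabilization that distinguishes between frequencies.

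The results have limits. The negative theorems hold for almost all data, and they do not cover a prescribed trigonometric polynomial in exact arithmetic. They assume $\tau\le N^{-9/10}$ and at most $N^{3/2}$ steps. For variable steps and higher orders we obtain a CFL bound, but we do not identify the limit. Runge--Kutta schemes, no-slip boundaries, and the exact limit equation at a finite ratio $\tau/\nu$ above the threshold remain open.

\end{document}
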